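# Entanglement Detects Phase Transitions without a No-Cancellation Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The general theorems linking phase transitions to entanglement assume that the singular elements of the reduced density matrix do not cancel. We remove this assumption in two settings. First, we construct a finite, model-independent list of two-qubit entanglement monotones. For every nearest-neighbor spin-1/2 model on a hypercubic lattice at nonzero temperature, wherever neighboring spins are entangled, this list is discontinuous exactly at the first-order transitions. Along a temperature sweep, or any other symmetry-preserving path, it also detects continuous transitions of every order, with the correct order and rate of divergence. Second, for general two-body Hamiltonians, we prove that every pair Rényi entropy detects phase coexistence. A susceptibility $\chi$ forces a curvature of order $\chi^2$ in the associated trace function within a distance of order $1/\chi$ in coupling space. Finally, we show that cancellation does occur for the standard measures. In the three-dimensional Heisenberg antiferromagnet, concurrence and negativity are continuous at a first-order transition where our monotones are not.

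## I. Introduction

A phase transition is a singularity in the equilibrium properties of a many-body system. In many models the entanglement of two neighboring spins is singular at the same point [1], which offers a way to locate transitions without knowing an order parameter.

Wu, Sarandy and Lidar formulated a general theorem of this kind for ground states [2]. Wei extended it to arbitrary temperature, using Rényi entropies [3]. Both theorems assume that the singular elements of the two-body density matrix neither vanish nor cancel in the chosen measure. Verifying this assumption requires knowing the singularity in advance, and the standard measures can fail to track transitions [4]. Scaling arguments describe the generic behavior [5], but do not exclude cancellation. A recent general analyticity theorem for ground states restricts where entanglement can be singular, without forcing it to be singular there [6].

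At nonzero temperature there is a further difficulty: a Rényi entropy can be positive in a separable state. Lu and Grover therefore asked whether the negativity must be singular at a thermal transition near which it is nonzero, and found that it is in several solvable models [7]. For the quantum Ising and Heisenberg models the evidence comes from simulations of Rényi negativities [8].

In this work we prove two theorems that need no assumption about cancellation.

- **Theorem 1** concerns genuine entanglement monotones and a single control parameter. For nearest-neighbor spin-1/2 models with entangled bonds, it gives an exact equivalence at every order, including infinite order. It answers a two-site version of the question of Ref. [7], with new monotones in place of the negativity.
- **Theorem 2** concerns the Rényi entropies and the general two-body Hamiltonians of Ref. [3]. It gives bounds uniform in system size, once small changes of the couplings are allowed.

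The first proof rests on the passivity of equilibrium states [9] and the strict concavity of the free energy [10]. The second adapts methods from the regularity theory of Hamilton–Jacobi equations [11].

Section II relates the free energy to the pair states. Section III shows that a singularity cannot hide in a local change of basis. Section IV states and proves the theorems, Sec. V applies them to spin models, and Sec. VI summarizes.

## II. Free Energy and Pair States

Take $N$ qudits of dimension $d$, and put $D=d^2$. After the one-body terms are distributed among pairs and a constant is dropped, a two-body Hamiltonian reads

$$H=\sum_e w_e h_e . \tag{1}$$

Here $e$ runs over pairs, the $w_e>0$ are fixed weights, and $h_e$ is traceless and Hermitian. With $W=\sum_e w_e$, we use the inner product $\langle a,b\rangle=W^{-1}\sum_e w_e\mathrm{Tr}\,a_eb_e$ and its norm $\|\cdot\|$. The Hilbert–Schmidt norm is $\|\cdot\|_2$.

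The couplings $h=(h_e)$ range over a space $\mathscr H$. This is either the space of all couplings or the subspace fixed by a chosen group of weight-preserving site permutations and on-site unitaries. The free energy $f_N=-(T/W)\ln\mathrm{Tr}\,e^{-H/T}$ is smooth and concave on $\mathscr H$, and

$$\nabla f_N=\xi:=(\rho_e-\mathbb 1/D)_e , \tag{2}$$

where $\rho_e$ is the reduced Gibbs state of the pair $e$. We identify $\xi$ with the collection of pair states. The Gibbs state depends only on $h/T$, so we treat a temperature sweep as a rescaling of $h$.

Pair states have full rank uniformly in $N$. Suppose the terms of $H$ touching $e$ have total norm at most $J$, and let $\sigma$ be the Gibbs state with these terms deleted. Its relative entropy with respect to the original Gibbs state is at most $2J/T$, and $\sigma_e=\mathbb 1/D$. Monotonicity under partial trace gives $-\ln D-D^{-1}\ln\det\rho_e\le 2J/T$. Every eigenvalue is at least the determinant, so

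$$\rho_e\ge\mu\mathbb 1,\qquad \mu=(e^{-2J/T}/D)^D . \tag{3}$$

For the thermodynamic limit we consider sequences with finitely many classes of equivalent pairs, of fixed relative weights, such that $\mathscr H$ is independent of $N$ and $f_N\to f$. The possible limits of the pair states along sequences $h_N\to h$ form exactly the superdifferential $\partial f(h)$.

Indeed, limits of supergradients are supergradients. Conversely, given $\xi\in\partial f(h)$, let $h_N$ maximize $f_N(k)-\langle\xi,k\rangle-\|k-h\|^2$ over $k$. Then $h_N\to h$ and $\nabla f_N(h_N)=\xi+2(h_N-h)\to\xi$. Thus the compact convex set $\partial f(h)$ describes the coexisting phases and their mixtures.

## III. Phase Transitions and Local Invariants

In this section the lattice is the torus $(\mathbb Z/L\mathbb Z)^\nu$ with $L$ even, $T>0$, and

$$H=\sum_{\langle xy\rangle}h_{xy}. \tag{4}$$

The same arbitrary traceless Hermitian operator $h$ acts on each bond, with its first factor on the even site. Uniform and staggered fields are allowed. All bonds have the same reduced state, and $H$ determines $h$.

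A *local unitary* is an operator $u=u_A\otimes u_B$, and a *local generator* is a Hermitian operator $a=a_A\otimes\mathbb 1+\mathbb 1\otimes a_B$. Let $\mathrm{Sym}(h)$ be the group of local unitaries commuting with $h$. Applying $u_A$ to all even sites and $u_B$ to all odd sites shows that $f(uhu^\dagger)=f(h)$.

A *control path* is a real-analytic curve $h(\lambda)$. It *preserves symmetry* at $\lambda_c$ if $\mathrm{Sym}(h(\lambda_c))\subseteq\mathrm{Sym}(h(\lambda))$ for nearby $\lambda$. Every temperature sweep does so.

For each $\lambda$, let $\rho(\lambda)$ be any limit point, as $L\to\infty$, of the canonical bond state at $h(\lambda)$. It belongs to $\partial f(h(\lambda))$ and is invariant under $\mathrm{Sym}(h(\lambda))$. Since the Gibbs state commutes with $H$,

$$\mathrm{Tr}\,\rho(\lambda)[h(\lambda),a]=0 \tag{5}$$

for every local generator $a$.

By Eq. (2), $\rho(\lambda)$ is the equation of state: it lists the first derivatives of the free energy with respect to all couplings. Following Ehrenfest, we say that a transition occurs at $\lambda_c$ if $\rho(\lambda)$ is not analytic there. Its *order* is the least $n$ for which $\rho(\lambda)$ fails to be $C^{n-1}$ near $\lambda_c$, and is infinite if there is no such $n$.

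Along the path, $f$ is Lipschitz and $df/d\lambda=\mathrm{Tr}\,\rho(\lambda)h'(\lambda)$ almost everywhere. Hence every singularity of $f$ along the path is a transition in this sense.

**Lemma 1.** Let $\rho\in\partial f(h)$.

(a) If $u$ is a local unitary and $u\rho u^\dagger\in\partial f(h)$, then $u\in\mathrm{Sym}(h)$.

(b) If $a$ is a local generator and $\mathrm{Tr}\,\rho[a,[h,a]]=0$, then $[h,a]=0$.

*Proof.* In (a), $\rho$ is a supergradient at both $h$ and $u^\dagger hu$, so $f$ is affine between these points. At $T>0$, the free-energy density is strictly concave on finite-range translation-invariant quantum interactions, modulo those that change the Hamiltonian only by constants and boundary terms [10]. This applies to Eq. (4) after sites are grouped into cubes of side two. Thus $u^\dagger hu=h$. Part (b) is proved in Appendix A. ∎

Let $I=(I_1,\dots,I_m)$ generate the real polynomials in $\rho$ that are invariant under local unitaries. Since the group is compact, a finite generating set exists and separates orbits. For two qubits these invariants have been studied explicitly [12].

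**Lemma 2.** If $I(\rho(\lambda))$ is continuous at $\lambda_c$, then so is $\rho(\lambda)$. If the path also preserves symmetry at $\lambda_c$, there is a real-analytic map $\Psi$ such that, near $\lambda_c$,

$$\rho(\lambda)=\Psi\big(I(\rho(\lambda)),\lambda\big). \tag{6}$$

*Proof.* Write $\rho_c=\rho(\lambda_c)$, $h_c=h(\lambda_c)$ and $\mathcal S=\mathrm{Sym}(h_c)$. Any limit point of $\rho(\lambda)$ as $\lambda\to\lambda_c$ belongs to $\partial f(h_c)$. It has the same invariants as $\rho_c$, so it equals $u\rho_cu^\dagger$ for some local unitary $u$. Lemma 1(a) gives $u\in\mathcal S$, and the limit is therefore $\rho_c$. The same lemma shows that the stabilizer of $\rho_c$ is exactly $\mathcal S$.

Let $\mathcal V$ be the space of traceless Hermitian matrices fixed by $\mathcal S$. On a symmetry-preserving path, $\rho(\lambda)$ lies in $\rho_c+\mathcal V$. By Eq. (5), it solves

$$I(\sigma)=I(\rho(\lambda)),\qquad \mathrm{Tr}\,\sigma[h(\lambda),a]=0\ \text{ for all local }a. \tag{7}$$

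We show that the linearization of this system in $\sigma$, at $(\rho_c,\lambda_c)$, is injective on $\mathcal V$.

Let $X$ be in its kernel. Split $X=X_\parallel+X_\perp$ into components tangent and normal to the local-unitary orbit of $\rho_c$. Both components are fixed by $\mathcal S$. Every invariant polynomial has zero derivative along $X$ and along $X_\parallel$, hence also along $X_\perp$.

It is a standard fact of invariant theory that this forces $X_\perp=0$ (cf. Ref. [13]). To prove it, write a point in a tubular neighborhood of the orbit as $u\rho_cu^\dagger+n$, with $n$ normal to the orbit, and set

$$F(u\rho_cu^\dagger+n)=\mathrm{Tr}\,(n\,uX_\perp u^\dagger).$$

This is well defined because the stabilizer fixes $X_\perp$. It is smooth and invariant, and its derivative at $\rho_c$ along $X_\perp$ is $\|X_\perp\|_2^2$. Approximate $F$ in $C^1$ by polynomials on a compact invariant neighborhood of the orbit, and average these polynomials over the group. The averages still converge to $F$ in $C^1$, so $X_\perp=0$.

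Consequently $X=i[a,\rho_c]$ for a local generator $a$. The second equation of (7) gives

$$0=\mathrm{Tr}\,X[h_c,a]=-i\,\mathrm{Tr}\,\rho_c[a,[h_c,a]].$$

By Lemma 1(b), $e^{ita}\in\mathcal S$ for all $t$. These unitaries fix $\rho_c$, so $X=0$.

We can therefore select $\dim\mathcal V$ scalar equations from (7) with invertible Jacobian. By the analytic implicit function theorem, their unique solution near $\rho_c$ depends analytically on $\lambda$ and the prescribed invariants. By continuity, this solution is $\rho(\lambda)$. ∎

## IV. Phase Transitions and Entanglement

An *entanglement monotone* is a convex function that does not increase on average under local operations and classical communication (LOCC) [14]. We consider operations with two-qubit inputs and outputs. A monotone is *faithful* if it vanishes exactly on separable states.

Polynomial invariants are usually not monotones, although the two notions are related [15]. The next lemma converts all of them into monotones. Let $\mathcal C$ be the concurrence [16] and $\tau=\mathcal C^2$. Define

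$$E_0=\tfrac14\,\tau\,(3+\mathrm{Tr}\rho^2),\qquad E_k=E_0+\eta\,\tau I_k\quad(1\le k\le m), \tag{8}$$

and write $\mathbf E=(\tau,E_0,\dots,E_m)$.

**Lemma 3.** For a sufficiently small constant $\eta>0$, every component of $\mathbf E$ is a continuous, faithful entanglement monotone, analytic on full-rank entangled states. Moreover,

$$E_0(\rho)+E_0(\sigma)-2E_0\Big(\frac{\rho+\sigma}2\Big)\ge\frac{E_0(\rho)+E_0(\sigma)}{80}\,\|\rho-\sigma\|_2^2 . \tag{9}$$

The proof is in Appendix B. The list $\mathbf E$ is fixed once and does not depend on the Hamiltonian.

**Theorem 1.** Consider any spin-1/2 model (4), in any dimension, at $T>0$ and along any control path. Suppose that $\rho(\lambda_c)$ is entangled, and put $\mathbf E(\lambda)=\mathbf E(\rho(\lambda))$.

(a) The equation of state $\rho(\lambda)$ is discontinuous at $\lambda_c$ if and only if $\mathbf E(\lambda)$ is.

(b) Suppose both are continuous at $\lambda_c$ and the path preserves symmetry there. Then, near $\lambda_c$, each is an analytic function of the other and of $\lambda$. In particular, $\rho(\lambda)$ is $C^n$, smooth or analytic near $\lambda_c$ if and only if $\mathbf E(\lambda)$ is. There is also a constant $c$ such that increments between any two points near $\lambda_c$ satisfy

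$$c^{-1}|\Delta\mathbf E|\le\|\Delta\rho\|_2\le c\,\big(|\Delta\mathbf E|+|\Delta\lambda|\big). \tag{10}$$

*Proof.* **First-order transitions.** If $\rho(\lambda)$ is continuous at $\lambda_c$, so is $\mathbf E(\lambda)$. Conversely, suppose $\mathbf E(\lambda)$ is continuous there. Since $\tau(\lambda_c)>0$, the invariants

$$I_k=\frac{E_k-E_0}{\eta\,\tau} \tag{11}$$

are continuous at $\lambda_c$. Lemma 2 then gives continuity of $\rho(\lambda)$.

**Continuous transitions.** Near $\lambda_c$ the state is entangled, and it has full rank by Eq. (3). Lemma 3 makes $\mathbf E$ an analytic function of $\rho$. Equations (6) and (11) make $\rho$ an analytic function of $(\mathbf E,\lambda)$. Both maps are locally Lipschitz, which gives Eq. (10). ∎

We add three comments.

1. A transition of order $n$ first appears in the $(n-1)$th derivative of $\mathbf E$. At a continuous thermal transition, the specific heat is at most a constant times $1+|\partial_T\mathbf E|$.

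2. For a given transition, the linear combinations of the list that are more regular than $\rho(\lambda)$ form a proper subspace. Almost every positive combination is therefore a single monotone that detects the transition at the correct order.

3. The bond must be entangled, since every faithful monotone vanishes throughout the classical Ising transition. The theorem also has no analogue for $d=4$. Place a fixed entangled spin-1/2 model and an independent classical Ising model on the same sites, and vary the Ising coupling. The bond states are $\rho\otimes\sigma(\lambda)$ with $\sigma(\lambda)$ separable. They are interconvertible by LOCC, so every monotone is constant.

We now return to the general Hamiltonian (1). The Rényi entropy $S_\alpha=(1-\alpha)^{-1}\ln\mathrm{Tr}\rho^\alpha$ is an invertible analytic function of the convex quantity

$$\Phi_\alpha(\rho)=\frac{\mathrm{Tr}\rho^\alpha-1}{\alpha-1},\qquad \Phi_1=-S_1 .$$

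Let $\Phi$ be $\Phi_\alpha$ or, for qubits, $E_0$. Denote its traceless gradient by $\Phi'$. We use constants $\kappa,V>0$ such that

$$\Phi(\rho)+\Phi(\sigma)-2\Phi\Big(\frac{\rho+\sigma}2\Big)\ge\frac\kappa4\|\rho-\sigma\|_2^2,\qquad \|\Phi'(\rho)\|_2\le V \tag{12}$$

for the pair states in the region of couplings considered. They can be chosen independently of $N$ in each of the following cases.

- For $1<\alpha\le2$, take $\kappa=\alpha$ and $V=\alpha\sqrt D/(\alpha-1)$. These values hold for all Hamiltonians and temperatures, so $T$ may tend to zero with $N$.
- For any $\alpha>0$, with $J/T$ bounded, take $\kappa=\alpha\min(1,\mu^{\alpha-2})$.
- For $E_0$, with $J/T$ bounded and $E_0(\rho_e)\ge E_{\min}>0$ on all pairs, take $\kappa=E_{\min}/10$.

The first two values of $\kappa$ follow from the scalar second derivative $\alpha x^{\alpha-2}$ and the convexity of trace functions. The third follows from Eq. (9). In the last two cases $V$ exists because a bounded convex function on states is Lipschitz on $\{\rho\ge\mu\mathbb 1\}$.

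Put $G(\xi)=W^{-1}\sum_ew_e\Phi(\rho_e)$, and let $g_N(h)$ be its equilibrium value. By Eq. (2), the free energy solves the Hamilton–Jacobi equation

$$G(\nabla f_N)=g_N . \tag{13}$$

Its characteristic velocity is $v=G'(\xi)=(\Phi'(\rho_e))_e$. This vector belongs to $\mathscr H$, because $\Phi$ is invariant under on-site unitaries and exchange of the two sites.

**Theorem 2.** With the constants of Eq. (12), the following statements hold.

(a) In the thermodynamic limit,

$$\max_{\partial f(h)}G-\min_{\partial f(h)}G\ \ge\ \frac\kappa8\,[\operatorname{diam}\partial f(h)]^2 . \tag{14}$$

Thus $g_N(h_N)$ has a common limit for all sequences $h_N\to h$ if and only if $f$ is differentiable at $h$.

(b) At any finite $N$, let $U\in\mathscr H$ be a unit vector, $\chi=-\partial_U^2f_N(h)$, and $B_r=\{k\in\mathscr H:\max_e\|k_e-h_e\|_2\le r\}$. With $x_+=\max(x,0)$,

$$\chi\le\frac V{\kappa r}+\Big[\frac1\kappa\max_{B_r}\,(\partial_U^2g_N)_+\Big]^{1/2}. \tag{15}$$

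In particular, for $r=2V/(\kappa\chi)$, some point of $B_r$ has $\partial_U^2g_N\ge\kappa\chi^2/4$.

(c) Let $J/T$ be bounded, let $f$ be differentiable on an open set $\Omega\subseteq\mathscr H$, and put $g=\lim g_N$. If $g$ is Hölder continuous with exponent $\gamma\le1$, then $\nabla f$ is locally Hölder continuous with exponent $\gamma/2$. If $g$ is $C^n$ with $n\ge2$, or analytic, then $\nabla f$ is locally Lipschitz. In that case, the points of $\Omega$ near which $f$ lacks the regularity of $g$ form a union of trajectories of $\dot h=v(h)$.

*Proof.* **First-order transitions.** Choose two points of $\partial f(h)$ at maximal distance. Their midpoint also belongs to $\partial f(h)$, so Eq. (12) gives Eq. (14). By Sec. II, all three points are attained along sequences $h_N\to h$. If $f$ is differentiable at $h$, all such sequences have the same limiting pair states.

**Divergent susceptibilities.** Define the second difference

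$$\delta_s^2\varphi(k)=\frac{\varphi(k+sU)+\varphi(k-sU)-2\varphi(k)}{s^2}.$$

Put $X=-\delta_s^2f_N\ge0$ and $\xi_\pm=\xi(k\pm sU)$. Apply Eq. (12) to $\xi_\pm$, and bound $G$ at their midpoint from below by its tangent plane at $\xi(k)$. This gives

$$\delta_s^2g_N\ge-\langle v,\nabla X\rangle+\frac{\kappa}{4s^2}\|\xi_+-\xi_-\|^2 .$$

Concavity gives $sX\le\langle U,\xi_--\xi_+\rangle\le\|\xi_+-\xi_-\|$. Hence, on $B_r$,

$$\langle v,\nabla X\rangle\ge cX^2-M, \tag{16}$$

with $c=\kappa/4$ and $M=\max_{B_r}(\delta_s^2g_N)_+$. As $s\to0$, the ratio $\|\xi_+-\xi_-\|/s$ tends to $2\|\partial_U\xi\|\ge2|\partial_U^2f_N|$. So Eq. (16) also holds with derivatives in place of differences and with $c=\kappa$.

Follow $\dot k=v(k)$ from $k(0)=h$. The trajectory stays in $B_r$ for a time $r/V$. If $Y=X-\sqrt{M/c}$ is initially positive, it stays positive and obeys $\dot Y\ge cY^2$. It would diverge by time $1/(cY(0))$, whereas $X$ is bounded on $B_r$. Therefore

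$$X(h)\le\frac V{cr}+\sqrt{\frac Mc}. \tag{17}$$

The version with derivatives is Eq. (15).

**Weaker singularities.** On $\Omega$, the gradients of the concave functions $f_N$ converge locally uniformly. Thus $g=G(\nabla f)$, and Eq. (17) passes to the limit at fixed $s$. If $g$ has Hölder exponent $\gamma$, it yields

$$0\le2f(h)-f(h+sU)-f(h-sU)\le\text{const}\cdot s^{1+\gamma/2},$$

locally uniformly in $h$ and $U$. A concave function with this bound has a gradient of Hölder exponent $\gamma/2$ [11]. If $g$ is $C^2$, the same argument applies with $\gamma=2$, so $\xi=\nabla f$ and $v$ are locally Lipschitz.

In that case, along a trajectory of $\dot h=v(h)$,

$$\frac d{dt}[f(h+sU)-f(h)]=\langle v,\xi(h+sU)-\xi(h)\rangle=g(h+sU)-g(h)+O(s^2).$$

Integrate in time, divide by $s$, and let $s\to0$. The result is $\dot\xi=\nabla g$. The graph of $\nabla f$ is therefore invariant under the flow

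$$\dot h=G'(\xi),\qquad\dot\xi=\nabla g(h),$$

which is $C^{n-1}$, or analytic.

If $f$ is $C^n$, or analytic, near one point of a trajectory, this flow makes the graph a $C^{n-1}$, or analytic, submanifold near every point of that trajectory. A Lipschitz graph has no vertical tangent vectors. The inverse function theorem then gives the same regularity for $\nabla f$. So the regular points, and hence also the remaining points, form unions of trajectories. ∎

We again add three comments.

1. When all pairs are equivalent, $\partial_U^2g_N=\mathrm{Tr}\rho^\alpha\,[(\alpha-1)(\partial_US_\alpha)^2-\partial_U^2S_\alpha]$. A divergent susceptibility thus forces the first or second derivative of $S_\alpha$ to diverge in the same direction $U$.

2. The powers of $\chi$ in (b) are optimal. Take $\alpha=2$ and identical decoupled pairs. Then $g_N$ is a function of $h/T$ with bounded second derivatives, while $\chi(0)=1/(DT)$. So $\chi^2$ cannot be replaced by a higher power. If instead each pair has a unique ground state with gap $\Delta$ and $T\to0$, then $\chi$ is of order $1/\Delta$ for a suitable $U$, while $g_N$ becomes constant on $B_{\Delta/3}$. A displacement of order $1/\chi$ is therefore necessary.

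3. For the entropies, $\dot f=\langle\xi,G'(\xi)\rangle>0$ along the trajectories in (c), unless all pairs are maximally mixed. Apart from that case, a transition at which $g$ is analytic must lie on a curve of transitions along which $f$ increases. This excludes isolated transition points. It also excludes the transition with the largest $f$, which is the first reached from infinite temperature as $f$ is lowered.

## V. Demonstration in Spin Models

**1. A criterion for entangled bonds.** We use the energy as an entanglement witness [17]. For a spin-1/2 model (4), let $\varepsilon_{\rm sep}$ be the minimum of $\langle ab|h|ab\rangle$ over product states, and let $\varepsilon_0$ be the ground-state energy per bond. Since the entropy per site is at most $\ln2$, we have $\mathrm{Tr}\,h\rho\le\varepsilon_0+T\ln2/\nu$. The bond is therefore entangled whenever

$$T\ln2<\nu\,(\varepsilon_{\rm sep}-\varepsilon_0). \tag{18}$$

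The right side is positive if $\langle a^\perp b^\perp|h|ab\rangle\ne0$ for a minimizing product state. To see this, cover the lattice by disjoint bonds and put each in the state $\cos\theta\,|ab\rangle+e^{i\phi}\sin\theta\,|a^\perp b^\perp\rangle$. For a suitable $\phi$, these bonds lower their energy at first order in $\theta$. The energies of all other bonds change only at second order.

**2. The transverse-field Ising model.** Let

$$h=-\sigma^x\otimes\sigma^x-\frac{\lambda}{2\nu}(\sigma^z\otimes\mathbb 1+\mathbb 1\otimes\sigma^z),\qquad\lambda>0 .$$

In a minimizing product state neither spin points along $\pm x$, since tilting it toward $z$ would lower the energy at first order. The matrix element above is therefore nonzero. By continuity, every compact interval of positive fields has a $T_0>0$ below which Eq. (18) holds.

The group $\mathrm{Sym}(h)$ does not depend on $\lambda>0$. Theorem 1 thus applies to both field and temperature sweeps at every transition in this window. For $\nu\ge2$, this covers the low-temperature end of the thermal critical line, for which no exact solution is available.

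**3. The Heisenberg antiferromagnet.** Take $\nu=3$ and

$$h(b)=\vec\sigma\cdot\vec\sigma-b\,(\sigma^z\otimes\mathbb 1-\mathbb 1\otimes\sigma^z).$$

At sufficiently low $T>0$, the staggered magnetization tends to a value $m_s>0$ as $b\downarrow0$ [18]. There is therefore a first-order transition at $b=0$. Choose such a $T$ satisfying Eq. (18) at $b=0$, outside the at most countable set where $f$ is not differentiable in temperature. All states in $\partial f(h(0))$ then have the same energy. Hence $\varepsilon(b)=\langle\vec\sigma\cdot\vec\sigma\rangle$ is continuous at $b=0$, with $\varepsilon(0)<\varepsilon_{\rm sep}=-1$.

Rotation symmetry about $z$ and the reality of $H$ leave one independent off-diagonal element, the real number $\rho_{23}$. Spin flip combined with reflection of the bond gives $\rho_{11}=\rho_{44}$. Thus $\varepsilon=4(\rho_{11}+\rho_{23})-1$, and near $b=0$,

$$\mathcal C=\mathcal N=2(|\rho_{23}|-\rho_{11})=-\frac{1+\varepsilon(b)}2,$$

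where $\mathcal N$ is the negativity normalized as in Ref. [2]. Both measures are positive and continuous at the transition, because the discontinuous matrix elements drop out. The insensitivity of ground-state concurrence to symmetry breaking was noticed by Syljuåsen [19].

Now let $\rho_+$ be a limit point of $\rho(b)$ as $b\downarrow0$. Its average over global spin rotations is $\rho(0)$, since a rotation-invariant two-qubit state is determined by $\varepsilon$. This average is an orthogonal projection, so

$$\mathrm{Tr}\rho_+^2-\mathrm{Tr}\rho(0)^2=\|\rho_+-\rho(0)\|_2^2\ge m_s^2/2 .$$

Consequently $E_0$ is discontinuous at $b=0$:

$$E_0(\rho_+)-E_0(\rho(0))\ge\mathcal C^2m_s^2/8>0 .$$

**4. The Lipkin–Meshkov–Glick model.** The model studied in Ref. [3] has the form (1) with $w_e=1/N$ on all pairs. At zero field and with only the $\sigma^x\sigma^x$ coupling, its ordering susceptibility at the thermal critical point grows as $\sqrt N$ [20]. For every Rényi index, Theorem 2(b) then gives $\partial_U^2g_N\ge\text{const}\cdot N$ at some coupling within $O(N^{-1/2})$ of that point, with $U$ along the ordering field.

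## VI. Summary

For nearest-neighbor spin-1/2 models on hypercubic lattices at nonzero temperature, a fixed list of entanglement monotones detects every first-order transition at which the bond is entangled. Along symmetry-preserving paths it reproduces the singularities of the equation of state at every order. For general two-body Hamiltonians, a Hamilton–Jacobi equation forces the pair Rényi entropies to respond to phase coexistence and to divergent susceptibilities. Neither result assumes the absence of cancellations.

We have not extended Theorem 1 to frustrated lattices or longer-range interactions. Theorem 2(c) restricts, but does not entirely exclude, weak transitions that a given Rényi entropy misses. The negativity between extended regions is outside the scope of both theorems.

## Appendix A: Proof of Lemma 1(b)

We use three standard facts about finite-range quantum spin systems [21].

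1. Local observables form a core for the generator of the dynamics.
2. Limits of finite-volume Gibbs states with converging couplings are KMS states of the limiting dynamics.
3. An automorphism preserving a KMS state at finite nonzero temperature commutes with the dynamics. This follows from uniqueness of the modular group and simplicity of the spin algebra.

Choose Gibbs states $\omega_L$ with couplings $h_L\to h$ whose bond states tend to $\rho$. Along a subsequence they converge to a KMS state $\omega$. For Hermitian $X,Y$, set

$$\Gamma_L(X,Y)=L^{-\nu}\omega_L([X,[H_L,Y]]).$$

This form is real. It is symmetric by the Jacobi identity and stationarity. It is positive semidefinite because, in terms of the energies $\epsilon_j$ and Gibbs weights $p_j$,

$$L^\nu\Gamma_L(X,X)=\sum_{j,k}(p_j-p_k)(\epsilon_k-\epsilon_j)|X_{jk}|^2\ge0 .$$

Let $A$ be the sum of $a_A$ over even sites and $a_B$ over odd sites. By hypothesis, $\Gamma_L(A,A)\to\nu\,\mathrm{Tr}\,\rho[a,[h,a]]=0$. Let $X$ be the sum of the even translates of a finitely supported Hermitian observable $O$. Locality keeps $\Gamma_L(X,X)$ bounded. The Cauchy–Schwarz inequality then gives

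$$\Gamma_L(X,A)=\tfrac12\,\omega_L([O,[H_L,A]])\longrightarrow0 .$$

Thus $\omega([B,O])=0$ for every local observable $O$, where $B=i[H,A]=\sum_{\langle xy\rangle}i[h,a]_{xy}$ is a finite-range interaction.

By fact 1, the flow generated by $B$ preserves $\omega$. By fact 3, it commutes with the flow generated by $H$. Differentiating both flows on local observables gives $[[H,B],O]=0$.

This identity is local, so it holds for all one-site $O$ on a sufficiently large torus with coupling $h$. There $[H,B]$ is a scalar, and it vanishes because it is traceless. In an eigenbasis of $H$, the equation $[H,[H,A]]=0$ implies $[H,A]=0$. Since a sum of the form (4) determines its traceless bond operator, $[h,a]=0$. ∎

## Appendix B: Proof of Lemma 3

Each component of $\mathbf E$ has the form $E=\tau\psi$, with $\psi$ an invariant polynomial that is positive on states when $\eta$ is small. Continuity and faithfulness follow from those of $\mathcal C$.

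**Analyticity.** Wootters' formula is $\mathcal C=\max(0,\,2\gamma_1-\sum_j\gamma_j)$. Here $\gamma_1\ge\dots\ge\gamma_4$ are the square roots of the eigenvalues of $\rho\,(\sigma^y\otimes\sigma^y)\rho^*(\sigma^y\otimes\sigma^y)$ [16]. At full rank these eigenvalues are positive, so $\sum_j\gamma_j$ is analytic by the holomorphic functional calculus. If $\mathcal C>0$, then $\gamma_1$ is simple and is also analytic.

**Convexity.** Put $P=\mathrm{Tr}\rho^2\in[1/4,1]$ and $\zeta=1/\psi$. Along a traceless direction $X$, we have $P''=2\|X\|_2^2$ and $(P')^2\le(4P-1)\|X\|_2^2$. For $\psi=(3+P)/4$ this gives

$$\zeta''\le-\frac{8(4-3P)}{(3+P)^3}\|X\|_2^2\le-\frac18\|X\|_2^2 . \tag{B1}$$

By compactness, $\zeta$ remains concave when a small term $\eta I_k$ is added to $\psi$. It is also concave for $\psi=1$. The concurrence is convex. The function $x^2/\zeta$ is jointly convex, increasing in $x\ge0$ and decreasing in $\zeta>0$. Hence $E=\mathcal C^2/\zeta$ is convex.

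For $E_0$, let a bar denote the average over $\rho$ and $\sigma$, and let the subscript "mid" denote the value at their midpoint. Convexity and the Cauchy–Schwarz inequality give $\mathcal C_{\rm mid}^2\le\bar E_0\bar\zeta$. Therefore

$$\bar E_0-E_{0,\rm mid}\ge\bar E_0\,\frac{\zeta_{\rm mid}-\bar\zeta}{\zeta_{\rm mid}}.$$

By Eq. (B1), the numerator is at least $\|\rho-\sigma\|_2^2/64$. The denominator is at most $16/13$. Since $13/1024>1/80$, Eq. (9) follows.

**Monotonicity.** By convexity and polar decomposition, it suffices to treat a measurement on one qubit with Kraus operators $M_i^{1/2}$, where $\sum_iM_i=\mathbb 1$ [14]. We may assume that $\rho$ is entangled, so its one-qubit marginals have full rank.

Write $M_i=q_i(\mathbb 1+Y_i)$, where $q_i>0$ is the outcome probability. Then $\mathrm{Tr}\,\rho Y_i=0$ and $\sum_iq_iY_i=0$. The state after an outcome with operator $Y$ is

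$$\rho_Y=(\mathbb 1+Y)^{1/2}\rho\,(\mathbb 1+Y)^{1/2}.$$

A nonzero $Y$ has eigenvalues $y$ and $-z$, with $y>0$ and $0<z\le1$. The transformation law of the concurrence [22] gives $\tau(\rho_Y)=Q\,\tau(\rho)$, where

$$Q=\det(\mathbb 1+Y)=(1+y)(1-z)=1+\operatorname{tr}Y-yz .$$

The determinant and $\operatorname{tr}$ are taken on the measured qubit.

Let $\Pi_\pm$ be the eigenprojectors of $Y$. Their probabilities in $\rho$ are $\pi_+=z/(y+z)$ and $\pi_-=y/(y+z)$. Define $R_{ab}=\Pi_a\rho\Pi_b/\sqrt{\pi_a\pi_b}$ and

$$\varrho(x)=xR_{++}+(1-x)R_{--}+\sqrt{x(1-x)}\,(R_{+-}+R_{-+}).$$

This is a state for $0\le x\le1$. We have $\rho=\varrho(\pi_+)$ and $\rho_Y=\varrho(\pi_++\delta)$, with $\delta=yz/(y+z)$.

Invariance under the local unitary $\Pi_+-\Pi_-$ removes all odd powers of the square root from $\varphi(x)=\psi(\varrho(x))$. Thus $\varphi$ is a polynomial of degree at most $\deg\psi$, bounded on $[0,1]$ by the maximum of $|\psi|$ on states. It follows that $|\varphi'|\le A_1$ and $|\varphi''|\le A_2$ on $[0,1]$, uniformly in $\rho$ and $Y$. Taylor's theorem gives

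$$\psi(\rho_Y)=\psi(\rho)+\ell(Y)+R,\qquad|\ell(Y)|\le A_1\delta,\qquad|R|\le A_2\delta^2/2 .$$

Here $\ell(Y)=\delta\,\varphi'(\pi_+)$ is the derivative of $\psi$ at $\rho$ along $(Y\rho+\rho Y)/2$, so it is linear in $Y$. Now

$$Q\psi(\rho_Y)-\psi(\rho)=\big[\psi(\rho)\operatorname{tr}Y+\ell(Y)\big]-yz\,\psi(\rho)+(Q-1)\ell(Y)+QR .$$

We have $|Q-1|=|y(1-z)-z|\le y+z$. Also $yzQ\le yz+y^2/4\le(y+z)^2/2$, so $Q\delta^2\le yz/2$. The terms outside the bracket therefore sum to at most

$$-yz\,\big[\psi(\rho)-A_1-A_2/4\big].$$

The term $\psi(\rho)\operatorname{tr}Y+\ell(Y)$ is linear in $Y$ and averages to zero over the outcomes. Hence $\tau\psi$ does not increase on average whenever

$$\min\psi\ge A_1+A_2/4 . \tag{B2}$$

This holds for $\psi=1$. For $\psi=3+P$,

$$\varphi(x)=3+r_1x^2+r_2(1-x)^2+2r_3x(1-x),$$

where $r_1,r_2,r_3$ are the squared Hilbert–Schmidt norms of $R_{++},R_{--},R_{+-}$. They lie in $[0,1]$ by positivity of $\rho$. We may thus take $A_1=2$ and $A_2=4$, and Eq. (B2) holds strictly because $13/4>3$.

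Adding $4\eta I_k$ to $\psi$ changes $\min\psi$, $A_1$ and $A_2$ by $O(\eta)$, uniformly in $\rho$ and $Y$. So Eq. (B2) holds for every $E_k$ when $\eta$ is small. ∎
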